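\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[A short proof of Kalaj's theorem]{A short proof of Kalaj's theorem on
harmonic quasiconformal mappings between $\mathscr{C}^1$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62; Secondary 31A05, 31A20}
\keywords{Harmonic mappings, quasiconformal mappings, H\"older continuity,
length--area method}

\begin{abstract}
By a theorem of Kalaj, a harmonic quasiconformal mapping between
$\mathscr{C}^1$ Jordan domains is H\"older continuous with every exponent
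$\alpha<1$ and has its derivative in $L^p$ for every finite $p$, with bounds
that are uniform over normalized mappings. We derive this theorem, with
explicit constants, from the maximum principle and one length--area
inequality. The proof needs no conformal mapping, no approximation of the
domains and no initial H\"older estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ and $\Omega$ be Jordan domains in the complex plane $\mathbf{C}$. A
mapping $f:D\to\Omega$ is harmonic if its real and imaginary parts are
harmonic, that is, if $f=g+\bar h$ with $g$ and $h$ holomorphic. The operator
norm of its differential and its Jacobian are
$$|Df|=|g'|+|h'|,\qquad J_f=|g'|^2-|h'|^2 .$$
Let $0\le k<1$ and $K=(1+k)/(1-k)$. A harmonic homeomorphism is
$K$-quasiconformal if $|h'|\le k|g'|$, or equivalently
\begin{equation}\label{qc}
|Df|^2\le KJ_f .
\end{equation}
Planar Lebesgue measure is denoted by $\lambda$.

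The study of these mappings goes back to Martio \cite{martio}. Pavlovi\'c
\cite{pavlovic} showed that they are bi-Lipschitz when $D$ and $\Omega$ are
disks. Kalaj obtained Lipschitz continuity for $\mathscr{C}^{1,\mu}$
boundaries \cite{kalaj08}, and then for Dini smooth ones \cite{kalaj15}.
Counterparts in $\mathbf{R}^n$ have recently been given by Gjokaj and Kalaj
\cite{gk} for $\mathscr{C}^{1,\mu}$ domains, by repeatedly improving an
initial H\"older exponent, and by Kalaj and Zhong \cite[Appendix~C]{kz} for
Dini smooth domains, by means of regularized distances.

If the boundaries are only $\mathscr{C}^1$, even a conformal mapping may fail
to be Lipschitz \cite{lw}, although by the work of Warschawski \cite{wars} it
is H\"older continuous with every exponent below $1$. Kalaj \cite{kalaj22}
extended the latter fact to harmonic quasiconformal mappings. Gjokaj
\cite{gjokaj} carried the a priori estimate of that paper over to the unit
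ball of $\mathbf{R}^n$, for mappings assumed to lie in a Bloch type space. We
know of no other proof of Kalaj's theorem, and our purpose is to give a short
and elementary one.

To state the theorem, let $G$ be a Jordan domain whose boundary has length
$|\partial G|$, and let $\gamma$ be the periodic arc-length parametrisation of
$\partial G$. The boundary is $\mathscr{C}^1$ if $\gamma$ is, and we then write
$$\omega_G(t)=\max_{|s-s'|\le t}|\gamma'(s)-\gamma'(s')|,\qquad
0\le t\le|\partial G| .$$
The boundary is $B$-chord-arc, where $B\ge1$, if any two of its points $z,w$
are joined by a boundary arc of length at most $B|z-w|$. Every
$\mathscr{C}^1$ Jordan curve has this property for some $B$.

\begin{theorem}[Kalaj \cite{kalaj22}]\label{main}
Let $D$ and $\Omega$ be Jordan domains whose boundaries are $\mathscr{C}^1$
and $B$-chord-arc, and let $a\in D$, $b\in\Omega$. Let $f=g+\bar h$ be a
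harmonic $K$-quasiconformal mapping of $D$ onto $\Omega$ with $f(a)=b$. Then
for all $\alpha\in(0,1)$ and $p>0$,
\begin{equation}\label{holder}
|f(z)-f(w)|\le M_\alpha|z-w|^\alpha,\qquad z,w\in D,
\end{equation}
and
\begin{equation}\label{bergman}
\int_D|Df|^p\,\mathrm{d}\lambda\le B_p^p ,
\end{equation}
where $M_\alpha$ and $B_p$ depend only on the exponent and on
$a,b,k,B,\omega_D,\omega_\Omega$. In particular, $g'$ and $h'$ lie in every
Bergman space $\mathcal{A}^p(D)$.
\end{theorem}

\begin{remark}\label{data}
Throughout the paper we put
$$d=\min\{\dist(a,\partial D),\dist(b,\partial\Omega)\},\qquad
L=\max\{|\partial D|,|\partial\Omega|\}.$$
Note that $d\le L$, that both domains have diameter at most $L$, and that
$\lambda(\Omega)\le L^2$. The points $a$ and $b$ enter the constants only
through $d$. The number $L$ is part of the data, since $\omega_G$ is a function
on $[0,|\partial G|]$. Some dependence on the size of $\Omega$ is unavoidable,
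and the bound in \cite{kalaj22} likewise contains $\diam\Omega$. The values of
the constants are given in \eqref{constants} and \eqref{Bp}.
\end{remark}

\subsection{The organization of the paper}
Two consequences of the theorem close this section. Section~2 contains a
description of a $\mathscr{C}^1$ curve near one of its points and a
length--area inequality. The theorem is proved in Section~3.

One idea is taken from \cite{kalaj22}. Near a boundary point $\zeta$, the
component of $f-f(\zeta)$ normal to $\partial\Omega$ is at most
$\varepsilon|f-f(\zeta)|$ on $\partial D$, and this leads to an inequality
$A\le A/2+\mathrm{const}$ for a H\"older type norm $A$. In \cite{kalaj22} the
mapping is recovered from its normal component through derivatives, by the
Schwarz formula and the Hardy--Littlewood theorem in the disk. The finiteness
of $A$ has to be assumed there, and the assumption is then removed by
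approximating with translated subdomains and their Riemann mappings. The
argument draws on Mori's theorem, on Warschawski's theorem, and on an extension
of the latter which rests on a Lindel\"of theorem for harmonic mappings.

The new step here is to recover the mapping through \emph{area}. If the normal
component is small, then the image of a neighbourhood of $\zeta$ lies in a thin
rectangle. Hence it has small area, and so the oscillation of $f$ is small.
Only two radii $r$ and $2r$ are compared. We can therefore use the weight
$|z-\zeta|^\alpha+\eta$ with $\eta>0$, for which $A$ is trivially finite, and
we can work in $D$ itself.

The remaining tools are classical. Lemma~\ref{area} is a form of the
length--area lemma of Wolff and of Courant and Lebesgue (see
\cite[Section~2.2]{pommerenke}); for quasiconformal mappings onto chord-arc
domains compare \cite[Lemma~1.3]{kalaj09}. The barrier $\re z^\alpha$ and the
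translation argument in Section~3 are standard devices for the Dirichlet
problem.

\subsection{Some immediate consequences}
The following statements appear in \cite{kalaj22}, and the first is the
classical one mentioned above. Neither is used in our proof.

\begin{corollary}
A conformal mapping between $\mathscr{C}^1$ Jordan domains and its inverse are
H\"older continuous with every exponent $\alpha<1$. A $K$-quasiconformal
mapping between such domains, harmonic or not, is H\"older continuous with
every exponent $\beta<1/K$.
\end{corollary}

\begin{proof}
The first statement is the case $k=0$ of Theorem~\ref{main}. For the second,
write the mapping as $\psi\circ F\circ\phi^{-1}$, where $\phi$ and $\psi$ are
Riemann mappings and $F$ is a $K$-quasiconformal self-mapping of the unit disk
fixing $0$. By Mori's theorem \cite[Chapter~III]{ahlfors},
$|F(z)-F(w)|\le16|z-w|^{1/K}$. The composition thus has exponent $\alpha^2/K$
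for every $\alpha<1$.
\end{proof}

\section{Auxiliary results}

We quote two qualitative facts. First, a quasiconformal mapping between Jordan
domains extends to a homeomorphism of their closures
\cite[Chapter~I, \S8]{lv}; the extension of $f$ is again called $f$. Second,
let $\Gamma$ be a crosscut of a Jordan domain $G$, that is, an open Jordan arc
in $G$ with two distinct endpoints on $\partial G$. Then $G\setminus\Gamma$ has
exactly two components, and they are the Jordan domains bounded by $\Gamma$ and
the two arcs of $\partial G$ between its endpoints
\cite[Chapter~V, \S11]{newman}.

The first lemma is the familiar local picture of a $\mathscr{C}^1$ domain. We
prove it in order to record what the radius depends on.

\begin{lemma}\label{flat}
Let $G$ be a Jordan domain whose boundary is $\mathscr{C}^1$ and
$B$-chord-arc. Suppose that $0\in\partial G$ and that the inner unit normal at
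$0$ is $1$. If $0<\theta<\pi/4$ and $r>0$ is so small that
$\omega_G(Br)\le\sin\theta$, then
\begin{enumerate}
\item[(a)] $|\re z|\le\theta|z|$ for all $z\in\partial G$ with $|z|\le r$;
\item[(b)] for $0<\rho\le r$, the set $G\cap\{|z|=\rho\}$ is a crosscut of $G$
and lies in the sector $|\arg z|\le\pi/2+\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\gamma$ with $\gamma(0)=0$ and $\gamma'(0)=i$. For $0<|s|\le Br$, both
$\gamma'(s)$ and the mean value $\gamma(s)/s$ lie in the disk
$|w-i|\le\sin\theta$, so each makes an angle at most $\theta$ with $i$. Thus
$\im\gamma$ is strictly increasing on $[-Br,Br]$, whence $2Br<|\partial G|$.
Since $2\theta<\pi/2$, also $|\gamma(s)|$ increases strictly as $s$ moves from
$0$ to $\pm Br$. By the chord-arc condition, $|\gamma(s)|\ge|s|/B$ for
$|s|\le|\partial G|/2$. Consequently each circle $|z|=\rho\le r$ meets
$\partial G$ in exactly two points, which vary continuously with $\rho$ and
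have arguments within $\theta$ of $\pi/2$ and $-\pi/2$ respectively. This gives
(a). The open arcs to the right of these points fill a connected set that
misses $\partial G$, and so do the arcs to the left. By the choice of the
normal, the first set lies in $G$ and the second lies outside $G$. This gives
(b).
\end{proof}

From now on $f$ is as in Theorem~\ref{main}, and
$$D_\rho=D\cap\{|z|<\rho\},\qquad \Gamma_\rho=D\cap\{|z|=\rho\},\qquad
C=2\pi K(BL/d)^2 .$$

\begin{lemma}\label{area}
Suppose that $0\in\partial D$, $f(0)=0$, $0<R\le d$, and that $\Gamma_\rho$ is
a crosscut of $D$ for $0<\rho<R$. Then
\begin{equation}\label{la}
|f(z)|^2\log\frac{R}{|z|}\le C\,\lambda\bigl(f(D_R)\bigr),
\qquad z\in\overline D,\quad 0<|z|<R .
\end{equation}
\end{lemma}

\begin{proof}
Let $|z|<\rho<R$, and let $\ell$ be the length of $f(\Gamma_\rho)$. We claim
that
\begin{equation}\label{osc}
|f(z)|\le (BL/d)\,\ell .
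\end{equation}
The crosscut $f(\Gamma_\rho)$ divides $\Omega$ into $f(D_\rho)$ and a second
component, which contains $b$ because $|a|\ge d>\rho$. By the chord-arc
condition, one of the two components is bounded by a closed curve of length at
most $(1+B)\ell$, and so has diameter at most $B\ell$. If this component is
$f(D_\rho)$, then $|f(z)|=|f(z)-f(0)|\le B\ell$. If it is the other one, then
$d\le\dist(b,\partial\Omega)\le B\ell$, while $|f(z)|\le L$. In both cases
\eqref{osc} holds.

By \eqref{osc}, the Cauchy--Schwarz inequality and \eqref{qc},
$$|f(z)|^2\le (BL/d)^2\,2\pi\rho\int_{\Gamma_\rho}|Df|^2\,\mathrm{d}s
\le C\rho\int_{\Gamma_\rho}J_f\,\mathrm{d}s .$$
Divide by $\rho$ and integrate over $|z|<\rho<R$. Since $f$ is injective,
$\int_{D_R}J_f\,\mathrm{d}\lambda=\lambda(f(D_R))$, and \eqref{la} follows.
\end{proof}

\section{Proof of the main result (Theorem~\ref{main})}

Fix $\alpha\in(0,1)$, and put
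$$\theta=\frac{1-\alpha}{2},\qquad
c=\cos\Bigl(\alpha\Bigl(\frac\pi2+\theta\Bigr)\Bigr)\in(0,1),\qquad
\varepsilon=\frac{c}{64C}<\frac1{64}.$$
Choose $r_0\in(0,d]$ and $r_1>0$ with $\omega_D(Br_0)\le\sin\theta$ and
$\omega_\Omega(Br_1)\le\sin\varepsilon$, and set
\begin{equation}\label{constants}
\delta=\frac{r_0}{2}\exp\Bigl(-\frac{CL^2}{r_1^2}\Bigr),\qquad
N=\frac{L}{\delta^{\alpha}},\qquad M_\alpha=\frac{N}{\varepsilon}.
\end{equation}
These numbers depend only on $\alpha$ and on the data listed in the theorem.

\subsection{The estimate at a boundary point}
We show that
\begin{equation}\label{point}
|f(z)-f(\zeta)|\le M_\alpha|z-\zeta|^\alpha,\qquad
z\in\overline D,\quad\zeta\in\partial D .
\end{equation}
After rigid motions of the two domains, we may assume that $\zeta=f(\zeta)=0$
and that both inner unit normals at $0$ equal $1$. By Lemma~\ref{flat}(b),
inequality \eqref{la} holds for every $R\le r_0$. By the same lemma, the
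principal branch of $z^\alpha$ is holomorphic in $D_{\delta}$ and continuous on
its closure, with
\begin{equation}\label{barrier}
c|z|^\alpha\le\re z^\alpha\le|z|^\alpha,\qquad z\in\overline{D_\delta}.
\end{equation}
Fix $\eta>0$ and define the finite positive number
$$A=\max_{z\in\overline D}\frac{|f(z)|}{|z|^\alpha+\eta}.$$
It suffices to prove $A\le M_\alpha$, for then $\eta\to0$ gives \eqref{point}.

We first bound the normal component $\re f$ in $D_\delta$. Inequality
\eqref{la} with $R=r_0$, the bound $\lambda(\Omega)\le L^2$ and the choice of
$\delta$ show that $|f|\le r_1$ on $\overline{D_\delta}$. Let $z$ be a boundary
point of $D_\delta$. If $z\in\partial D$, then $f(z)\in\partial\Omega$, and
Lemma~\ref{flat}(a) applied to $\Omega$ gives
$|\re f(z)|\le\varepsilon|f(z)|\le\varepsilon A(|z|^\alpha+\eta)$. Otherwise
$|z|=\delta$, and $|\re f(z)|\le L=N|z|^\alpha$. In view of \eqref{barrier},
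\begin{equation}\label{normal}
\pm\re f(z)\le\frac{\varepsilon A+N}{c}\,(\re z^\alpha+\eta)
\end{equation}
on the whole boundary of $D_\delta$. Both sides are harmonic, so by the maximum
principle \eqref{normal} holds in $D_\delta$.

Now let the maximum $A$ be attained at $z_0$. Put $r=|z_0|>0$ and
$t=r^\alpha+\eta$, so that $|f(z_0)|=At$. If $2r\ge\delta$, then
$A\le L/r^\alpha\le2N\le M_\alpha$. Suppose that $2r<\delta$. In $D_{2r}$ we
have $|z|^\alpha+\eta\le2t$. By \eqref{normal} and the definition of $A$, the
set $f(D_{2r})$ therefore lies in the rectangle
$$|\re w|\le 2t\,\frac{\varepsilon A+N}{c},\qquad |\im w|\le2tA .$$
Hence \eqref{la}, with $z=z_0$ and $R=2r$, yields
$$(At)^2\log2\le16\,Ct^2A\,\frac{\varepsilon A+N}{c}.$$
As $\log2>1/2$ and $32C/c=1/(2\varepsilon)$, it follows that
$$A\le\frac A2+\frac{N}{2\varepsilon}.$$
Thus $A\le M_\alpha$, and \eqref{point} is proved.

\subsection{H\"older continuity and integrability of the derivative}
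Let $z,w\in D$, $\tau=w-z$ and $U=D\cap(D-\tau)$. The function
$\xi\mapsto|f(\xi+\tau)-f(\xi)|$ is subharmonic in the bounded open set $U$ and
continuous on $\overline U$. If $\xi\in\partial U$, then $\xi$ or $\xi+\tau$
lies on $\partial D$, so by \eqref{point} the function is at most
$M_\alpha|\tau|^\alpha$ there. By the maximum principle the same bound holds at
$\xi=z$. This is \eqref{holder}.

Finally, given $p>0$, take $\alpha=p/(p+1)$, so that $(1-\alpha)p=\alpha$. Let
$\sigma(z)=\dist(z,\partial D)$. The gradient estimate for a harmonic function
in a disk and \eqref{holder} give
$$|Df(z)|\le\frac{2}{\sigma(z)}\sup_{|w-z|<\sigma(z)}|f(w)-f(z)|
\le2M_\alpha\,\sigma(z)^{\alpha-1},$$
whence $|Df|^p\le(2M_\alpha)^p\sigma^{-\alpha}$. For $0<s\le L$, the curve
$\partial D$ is a union of at most $2L/s$ arcs of length at most $s$. The set
$\{\sigma\le s\}$ is covered by as many closed disks of radius $2s$, so its
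area is at most $8\pi Ls$. Summing over the sets $\{s/2<\sigma\le s\}$ with
$s=2^{-j}L$, $j\ge0$, we obtain
\begin{equation}\label{Bp}
\int_D|Df|^p\,\mathrm{d}\lambda
\le(2M_\alpha)^p\,16\pi L\sum_{j=0}^\infty(2^{-j}L)^{1-\alpha}
=\frac{16\pi(2M_\alpha)^pL^{2-\alpha}}{1-2^{\alpha-1}}=:B_p^p .
\end{equation}
This is \eqref{bergman}, and the proof is complete. \qed

\end{document}
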